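# High frequency gravitational waves from spin-3/2 fields: all helicities, and no longitudinal enhancement

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute, at first order in Newton's constant, the gravitational waves emitted when a homogeneous cosmological background produces gravitinos. The result holds for any time dependence of the gravitino mass and the Hubble rate, and for any gravitino momentum. It includes the channel with one transverse and one longitudinal gravitino. For a burst of production, we show that the spectrum is finite without a regulator and stays bounded as $m_{3/2}\to0$. The enhancement $(k/m_{3/2})^2$ and the $k^5$ law proposed in earlier work are therefore absent. For an oscillating Polonyi field we give the spectrum that replaces them in closed form, with Pauli blocking included.

## 1 Introduction

A gravitino would be direct evidence for local supersymmetry, but its couplings are so weak that few observations could reveal it. One possibility is the gravitational radiation that accompanies its production in the early Universe.

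This signal was studied by Benakli, Chen, Cheng and Lafforgue-Marmet [1] and reviewed by Benakli [2], following the treatment of spin 1/2 in [3]. Their formula assumes $k\gg m_{3/2}\gg H$ and keeps the vector polarizations constant in time. It omits pairs of mixed helicity and removes an ultraviolet divergence by dressing the wave functions with occupation numbers. It predicts that the longitudinal modes radiate $(k_F/m_{3/2})^2$ times more than a spin-1/2 gas of Fermi momentum $k_F$, with a spectrum rising as $k^5$ near the peak.

Other work treats spin 1/2 in the in-in formalism [4], sets up the loop of a massless spin-3/2 field [5], and computes bremsstrahlung in the perturbative flat-space decay of a scalar into spin-3/2 particles [6]. The gravitino mode equations are known on general cosmological backgrounds [7,8]. To our knowledge, the graviton emission amplitude on such backgrounds is not.

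We obtain this amplitude in closed form, Eq. (3.3), and with it the spectrum (3.4). The calculation uses the integrability condition of the supercovariant derivative [9] and the familiar device of writing the longitudinal mode as a supersymmetry transformation (see [10] for cosmological applications). The result disagrees with [1,2], and we identify the reason.

## 2 The spin 3/2 modes in an expanding universe

We consider a Majorana field with real mass $m(t)\equiv m_{3/2}$ and, in mostly plus signature, the action

$$
\mathcal S=-\frac12\int d^4x\sqrt{-g}\;\bar\psi_\mu\gamma^{\mu\nu\rho}\Big(D_\nu+\frac m2\gamma_\nu\Big)\psi_\rho . \tag{2.1}
$$

In unitary gauge, this is the whole quadratic fermion action of supergravity with one chiral multiplet on a real trajectory [7], or with orthogonal nilpotent superfields [11]. The metric is

$$
ds^2=a^2[-d\tau^2+(\delta_{ij}+h_{ij})dx^idx^j],
$$

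with $h_{ij}$ transverse and traceless. We work to first order in $h$. Primes denote $d/d\tau$, dots denote $d/dt$, and $\mathcal H=aH$.

We use two commuting sets of Pauli matrices, with $\gamma^0=-i\rho_3$, $\gamma^a=\rho_2\sigma_a$, $\bar\psi=\psi^\dagger\rho_3$ and $\sigma_{ab}=i\varepsilon_{abc}\sigma_c$. Define

$$
\mu=am,\qquad \mathcal H+i\mu=\nu e^{i\varphi},\qquad N=\mathcal H\rho_1+\mu\rho_2,\qquad
S=\rho_1+\frac{2(\dot H\rho_1+\dot m\rho_2)}{3(H^2+m^2)} . \tag{2.2}
$$

We assume $\nu>0$. Then $N^2=\nu^2$, and $S^2=c_s^2$ is the squared longitudinal sound speed. Since $S=\rho_1+2(N'-\mathcal HN)/3\nu^2$, we have

$$
N'N=\nu\nu'-i\nu^2\varphi'\rho_3,\qquad 3SN=\mathcal H+2\nu'/\nu+i(3\mu-2\varphi')\rho_3 . \tag{2.3}
$$

Let $\nabla_a$ be the covariant derivative of $\delta_{ij}+h_{ij}$ in the frame $\delta_{ai}+\frac12h_{ai}$, and put

$$
\hat P=-i\sigma_a\nabla_a,\qquad 
\mathcal D_a=\nabla_a+\tfrac12\sigma_aN+\tfrac14h'_{ab}\sigma_b\rho_1,\qquad 
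\mathcal D_0=\partial_\tau-\tfrac12N\rho_1 .
$$

With frame components $\psi_A=a^{-3/2}\Psi_A$, the action is $\frac12\int d\tau\,d^3x\,L$, where

$$
\begin{aligned}
L={}&-\Psi_a^\dagger\sigma_{ab}(i\partial_\tau-\mu\rho_3)\Psi_b-\varepsilon_{abc}\Psi_a^\dagger\rho_1\nabla_b\Psi_c\\
&-\tfrac i4\Psi_a^\dagger(\sigma_{ac}h'_{cb}-h'_{ac}\sigma_{cb})\Psi_b+\big(i\Psi_0^\dagger\sigma_{ab}\mathcal D_a\Psi_b+\text{h.c.}\big).
\end{aligned}\tag{2.4}
$$

Split $\Psi_a=T_a+\sigma_a\lambda$ with $\sigma_aT_a=0$. Using $\sigma_{ab}T_b=-T_a$ and $\sigma_{ab}\sigma_b=2\sigma_a$, we find

$$
\begin{aligned}
L={}&T_a^\dagger(i\partial_\tau-\mu\rho_3)T_a-\varepsilon_{abc}T_a^\dagger\rho_1\nabla_bT_c-\lambda^\dagger\big[6(i\partial_\tau-\mu\rho_3)+2\rho_1\hat P\big]\lambda\\
&+\Big\{-\Psi_0^\dagger(2\hat P+3iN)\lambda-i(\Psi_0+\rho_1\lambda)^\dagger\nabla_aT_a+\tfrac i4(\rho_1\Psi_0-3\lambda)^\dagger h'_{ab}\sigma_aT_b+\text{h.c.}\Big\}.
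\end{aligned}\tag{2.5}
$$

For any spinor $\zeta$, the integrability condition reads

$$
\gamma^{\mu\nu\rho}\Big(D_\nu+\frac m2\gamma_\nu\Big)\Big(D_\rho+\frac m2\gamma_\rho\Big)\zeta=\Big[\tfrac12(G^{\mu\nu}-3m^2g^{\mu\nu})\gamma_\nu+\gamma^{\mu\nu}\partial_\nu m\Big]\zeta .
$$

Write $L=\Psi_A^\dagger\mathcal R^A[\Psi]$ and apply this identity to $a^{-1/2}\zeta$. It gives

$$
\mathcal R^0[\mathcal D\zeta]=-\tfrac{3i}2\nu^2\zeta,\qquad \mathcal R^a[\mathcal D\zeta]=-\tfrac{3i}2\nu^2\sigma_aS\zeta . \tag{2.6}
$$

A free gravitational wave does not change the frame components of the Einstein tensor. Therefore **(2.6) also holds at first order in $h$**, provided $h''+2\mathcal Hh'-\nabla^2h=0$.

We now solve for the modes at $h=0$, suppressing the factor $e^{i\mathbf p\cdot\mathbf x}$. Let $P=\pm p$ carry the sign of the helicity. Let $\xi$ and $\mathbf e$ be the unit spinor and unit vector with maximal spin along $\mathbf p/P$. The transverse modes (T), of helicity $\pm3/2$, are

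$$
T_a=e_a\,\xi\,u(\tau),\qquad iu'=(P\rho_1+\mu\rho_3)u , \tag{2.7}
$$

where $u$ is a doublet on which the $\rho_i$ act.

Any longitudinal mode (L), of helicity $\pm1/2$, can be written as $\Psi_A=\mathcal D_A\zeta+\Phi_A$ with $\Phi_a=\sigma_a\lambda$. By (2.5) and (2.6), the equations obtained by varying $T_a$, $\Psi_0$ and $\lambda$ are

$$
\begin{gathered}
\Phi_0=-\rho_1\lambda,\qquad (2P+3iN)\lambda=-\tfrac{3i}2\nu^2\zeta,\\
\big[6(i\partial_\tau-\mu\rho_3)+2P\rho_1\big]\lambda+(2P-3iN)\Phi_0=-\tfrac{9i}2\nu^2S\zeta .
\end{gathered}\tag{2.8}
$$

Eliminating $\Phi_0$ and $\zeta$ gives $i\lambda'=[PS+\mu\rho_3+\frac i2(3SN-N\rho_1)]\lambda$. With (2.3), the solution is

$$
\lambda=-i\sqrt{\frac38}\,\frac{\nu}{P}\,\xi u,\qquad \zeta=\frac{2P+3iN}{\sqrt6\,\nu P}\,\xi u, \tag{2.9}
$$

$$
iu'=(PS+\mu_L\rho_3)u,\qquad \mu_L=\varphi'-\mu . \tag{2.10}
$$

Equation (2.10) is the known longitudinal equation [7]; compare Eqs. (2.14)–(2.15) of [8]. The spatial components of the mode are

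$$
\Psi_a=\frac{ip_a(2P+3iN)+PN\sigma_a}{\sqrt6\,\nu P}\,\xi u .
$$

For both T and L, the conserved norm $-\Psi_a^\dagger\sigma_{ab}\Psi_b$ equals $u^\dagger u$. We denote by $u$ and $v$ the unit-norm solutions that initially have positive and negative frequency.

## 3 The general form of the gravitational wave spectrum

At lowest order in $G=1/8\pi M_{Pl}^2$, the background creates a graviton together with two gravitinos. The amplitude is the term of the action linear in $h$, evaluated on the modes above. Time integrals are defined with the usual adiabatic switching at both ends, so total derivatives do not contribute.

By parity, the two graviton helicities contribute equally. For an outgoing graviton of helicity $+2$ and momentum $\mathbf k=k\hat{\mathbf z}$, take

$$
h_{ab}=\epsilon_a^*\epsilon_b^*\,f(\tau)\,e^{-ikz},\qquad \boldsymbol\epsilon=\frac{(1,i,0)}{\sqrt2},\qquad f''+2\mathcal Hf'+k^2f=0, \tag{3.1}
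$$

with $f\simeq e^{ik\tau}/a$ inside the horizon. The gravitinos have momenta $\mathbf p_1$ and $-\mathbf p_2$, with $\mathbf p_2=\mathbf p_1+\mathbf k$, and are described by $u_1$ and $v_2$. Write $\mathbf p_j=P_j(\sin\vartheta_j,0,\cos\vartheta_j)$, and define

$$
p_\perp=P_j\sin\vartheta_j,\qquad \Sigma=P_1+P_2+k,\qquad d=\sin\frac{\vartheta_1}2\cos\frac{\vartheta_2}2 .
$$

The cosine and sine rules for the momentum triangle give

$$
d^2=\frac{\Sigma^2\,[k^2-(P_1-P_2)^2]}{16k^2P_1P_2},\qquad d\cos\frac{\vartheta_1-\vartheta_2}2=\frac{\Sigma\,p_\perp}{4P_1P_2}. \tag{3.2}
$$

Our main result is that the term of $L$ linear in $h$ equals $\frac12W_X$, up to a total derivative, where

$$
\boxed{\begin{aligned}
W_{TT}&=p_\perp d\;\frac{\Sigma^2}{4P_1P_2}\;f\,u_1^\dagger\rho_1v_2,\\
W_{LL}&=p_\perp d\;u_1^\dagger\Big[fS-\frac{3f'N}{2P_1P_2}\Big]v_2,\\
W_{LT}&=\frac{\sqrt3\,d}{P_1}\cos^2\frac{\vartheta_2}2\;\nu f'\,u_1^\dagger v_2,\\
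W_{TL}&=-\frac{\sqrt3\,d}{P_2}\sin^2\frac{\vartheta_1}2\;\nu f'\,u_1^\dagger v_2 .
\end{aligned}}\tag{3.3}
$$

The two labels give the types of $u_1$ and $v_2$. No expansion in $m/p$, $H/m$ or time derivatives of the background is involved.

The normalized graviton wave function is $2/(M_{Pl}\sqrt{2k})$ times (3.1). With a factor $1/2$ for identical fermions, the occupation number of this mode is

$$
n_k=\frac1{4M_{Pl}^2k}\sum\int\frac{d^3p_1}{(2\pi)^3}|I_X|^2,\qquad I_X=\int d\tau\,W_X .
$$

The sum runs over the four channels and the signs of $P_1$ and $P_2$. As in [1,2], we consider sub-horizon waves and leave aside the gravitons created by the expansion alone. Multiplying by $k^4/\pi^2a^4$ gives

$$
\boxed{\;\frac{d\rho_{GW}}{d\log k}=\frac{2Gk^3}{\pi a^4}\sum\int\frac{d^3p_1}{(2\pi)^3}\,|I_X|^2 .\;}\tag{3.4}
$$

**Derivation of (3.3).** The modes solve the equations at $h=0$. Changing them by terms of order $h$ therefore changes the action, at that order, only by a total derivative. We use this freedom to write each mode as $\mathcal D_A\zeta+\Phi_A$ with the *perturbed* $\mathcal D_A$. We hold $\zeta$, $\Phi_0=-\rho_1\lambda$ and $\Phi_a=T_a+\sigma_a\lambda$ fixed. There are three kinds of terms.

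1. The $\Phi$–$\zeta$ terms do not depend on $h$, by (2.6).
2. The $\zeta$–$\zeta$ term is $(\mathcal D_A\zeta_1)^\dagger\mathcal R^A[\mathcal D\zeta_2]$. Since $\sigma_a\mathcal D_a=i\hat P+\frac32N$, it depends on $h$ only through $\delta\hat P=\frac i2h_{ab}\sigma_a\partial_b$.
3. The $\Phi$–$\Phi$ term is (2.5). The part containing $\nabla_aT_a$ vanishes because $\Phi_0+\rho_1\lambda=0$.

In the curl term of (2.5), use the coordinate components $(\delta_{ia}+\frac12h_{ia})T_a$. The Christoffel symbols drop out, and the spin connection is $-\frac i4C_{jc}\sigma_c$ with $C=\operatorname{curl}h$. Since $C$ is symmetric and traceless,

$$
-\tfrac i4\varepsilon_{ijl}C_{jc}\sigma_c=-\tfrac14(C_{ij}\sigma_{jl}+\sigma_{ij}C_{jl}),
$$

which equals $\frac12C_{il}$ between two $T$'s. The fields $T_1$, $T_2$ and $h$ are eigenfunctions of the curl, with eigenvalues $P_1$, $P_2$ and $k$. Collecting all terms,

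$$
\begin{aligned}
\delta L={}&-\tfrac12\Sigma\,h_{ab}T_{1a}^\dagger\rho_1T_{2b}-ih'_{ab}\big(\lambda_1^\dagger\sigma_aT_{2b}-T_{1b}^\dagger\sigma_a\lambda_2\big)\\
&+2\lambda_1^\dagger\rho_1\,\delta\hat P\,\lambda_2-\tfrac32\nu^2\zeta_1^\dagger S\,\delta\hat P\,\zeta_2 .
\end{aligned}\tag{3.5}
$$

Take $\xi_j=(\cos\frac{\vartheta_j}2,\sin\frac{\vartheta_j}2)^T$ and $\mathbf e_j=(\cos\vartheta_j,i,-\sin\vartheta_j)/\sqrt2$. Then

$$
\begin{gathered}
\xi_1^\dagger(\boldsymbol\sigma\cdot\boldsymbol\epsilon^*)\xi_2=\sqrt2\,d,\qquad \xi_1^\dagger\xi_2=\cos\frac{\vartheta_1-\vartheta_2}2,\qquad \boldsymbol\epsilon^*\!\cdot\mathbf p_j=\frac{p_\perp}{\sqrt2},\\
\boldsymbol\epsilon^*\!\cdot\mathbf e_2=\cos^2\frac{\vartheta_2}2,\qquad \boldsymbol\epsilon^*\!\cdot\mathbf e_1^*=-\sin^2\frac{\vartheta_1}2 .
\end{gathered}
$$

With (2.9) and (3.2), the first line of (3.5) gives $W_{TT}$, $W_{LT}$ and $W_{TL}$. The second line equals $\frac12p_\perp d\,f\,u_1^\dagger Qv_2$, where

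$$
Q=S+\frac{3i}2\Big(\frac{SN}{P_2}-\frac{NS}{P_1}\Big)+\frac{3\,(3NSN-\nu^2\rho_1)}{4P_1P_2}.
$$

Now $3NSN-\nu^2\rho_1=2N'+4i\mu_L\rho_3N$. Indeed, by (2.3), both sides multiplied on the right by $N$ equal $2\nu\nu'+2i\nu^2(\varphi'-2\mu)\rho_3$. The mode equation (2.10) then gives

$$
u_1^\dagger Qv_2=u_1^\dagger Sv_2+\frac{3}{2P_1P_2}\,(u_1^\dagger Nv_2)' .
$$

One integration by parts yields $W_{LL}$ and completes the derivation.

As a check, a constant $h$ only rescales the momenta, by $\delta P=-\frac14fP\sin^2\vartheta$. For $k\to0$ and $f'=0$, (3.3) indeed reduces to this shift in (2.7) and (2.10).

**Several chiral multiplets.** The vertex extends to real trajectories with any number of chiral multiplets. Use local supersymmetry to set $\zeta=0$, keeping all the canonically normalized matter fermions $\eta_I$. The quadratic action consists of (2.5), Dirac kinetic terms, and terms without fermion derivatives. In frame components, the last terms are independent of $h$. By isotropy they do not couple $T_a$ to spin-1/2 fields, so $\Phi_0=-\rho_1\lambda$ still holds. Hence (3.5) remains valid with its last term replaced by $-\sum_I\eta_{1I}^\dagger\rho_1\,\delta\hat P\,\eta_{2I}$. It is to be evaluated on the coupled modes of [8], transformed to this gauge. We return to (2.1) for the rest of the paper.

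**Finiteness and absence of enhancement.** No factor $1/m$ multiplies the vertices (3.3). The matrix $S$ is the one already present in the mode equation. An enhancement could still come from the time integrals, because emission collinear with a light particle has small energy denominators. We now exclude this.

Consider a burst of production. By this we mean that $\mu,\mu_L,S,N,\nu$ and $f$ are smooth, that $c_s\ge c_0>0$, and that these functions have their flat-space, constant-mass form outside an interval of length $\Delta\tau$.

*For such a background and any $k>0$, the integral in (3.4) converges. It is bounded by a constant depending only on $k$, $\Delta\tau$, $c_0$ and upper bounds on these functions and finitely many of their derivatives. No lower bound on $m$ enters.*

To show this, start outside the interval. There $S=\rho_1$, $N=\mu\rho_2$ and $\mu_L=-\mu$, so the L solutions are $\rho_1$ times the T solutions. Expand the latter in unit eigenvectors $w_j$ of frequency $\omega_j=\pm E_j$, where $E_j^2=p_j^2+\mu^2$. Put

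$$
b_\alpha=w_1^\dagger\rho_\alpha w_2,\quad \delta=\omega_2-\omega_1,\quad Y=|k^2-\delta^2|,\quad E=E_1+E_2\ge k,\quad \mu_\perp^2=p_\perp^2+\mu^2 .
$$

Kinematics and the usual Dirac trace give

$$
(k^2-\delta^2)\big[(\omega_1+\omega_2)^2-k^2\big]=4k^2\mu_\perp^2,\qquad 
\sum_{\text{signs of }P_j}d^2|b_1|^2=\frac{k^2-\delta^2+2p_\perp^2}{4\omega_1\omega_2}. \tag{3.6}
$$

The two factors in the first identity have the same sign and add up to $4\omega_1\omega_2$. Hence $\mu_\perp^2\le YE_1E_2/k^2$. The second identity then gives

$$
\mu_\perp^2d^2|b_1|^2\le Y^2\Big(\frac1{4k^2}+\frac{E_1E_2}{2k^4}\Big)\le\frac{Y^2E^2}{k^4}.
$$

Every term of (3.3) contains one of the factors $p_\perp d\,b_1$, $\mu\,d\,b_1$ or $\mu p_\perp$. Using $|\Sigma|\le2E$, each frequency component therefore obeys $|W_X|\le CYE^3/(p_1p_2)$. Here $C$ denotes constants of the stated kind.

Integrating over a half-line divides by $|\delta\pm k|\ge Y/2E$, so the small factor $Y$ cancels. Inside the interval, the integrand is bounded directly because the doublets have unit norm. Thus, for any two unit-norm solutions,

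$$
|I_X|\le C\,\frac{E^4}{p_1p_2}. \tag{3.7}
$$

This bound is square integrable on bounded regions of momentum space.

At large $p$, both (2.7) and (2.10) have a gap of at least $2\min(1,c_0)\,p$. For any $r$, the standard adiabatic expansion gives the solutions as $e^{\mp i\int\omega}w(\tau)+O(p^{-r})$. The functions $w$ and $\omega/p$ have uniformly bounded derivatives and are constant outside the interval. The remainder vanishes before the interval and solves the static equation after it, so the estimates leading to (3.7) apply to it with an extra factor $p^{-r}$.

The main term of $W_X$ oscillates with frequency of order $p$, and each integration by parts gains a power of $p$. So $I_X$ decreases faster than any power. Together with (3.7), this proves the statement.

Now let $\nu\to0$ and $a\to1$ along a family of bursts with uniform bounds, with $S$ and $\mu_L$ converging. This is the scaling of the limit $M_{Pl}\to\infty$ at fixed supersymmetry breaking. For $p_\perp\ne0$, the mixed channels and the $N$ term vanish. So does $I_{TT}$, whose integrand becomes proportional to $e^{i(k+p_1+p_2)\tau}$. By dominated convergence,

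$$
\frac1G\frac{d\rho_{GW}}{d\log k}\;\longrightarrow\;\frac{2k^3}{\pi}\sum_{\text{signs}}\int\frac{d^3p_1}{(2\pi)^3}\,p_\perp^2d^2\,\Big|\int d\tau\,e^{ik\tau}u_1^\dagger Sv_2\Big|^2 . \tag{3.8}
$$

This is the spectrum of a Majorana spin-1/2 fermion obeying (2.10). The equivalence theorem [12] thus holds for graviton emission with coefficient one.

We can now locate the disagreement with [1,2]. If $h$ did not obey its field equation, (2.6) would acquire a term proportional to $h''+2\mathcal Hh'-\nabla^2h$. In the action, this term would multiply one or two factors of $\zeta\propto1/\nu$. The stress tensor therefore does contain inverse powers of $m$, but these pieces integrate to zero against a free gravitational wave. The cancellation uses the Rarita–Schwinger equation, which wave functions with frozen polarization vectors and occupation-number dressing do not satisfy.

A factor $G/m^2$ could not have been present in any case. It is proportional to $1/F^2$, where $F=\sqrt3\,mM_{Pl}$, so the radiation would survive when gravity is switched off.

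## 4 The Polonyi example

The model used in [1,2] is [13]

$$
\mathcal K=|z|^2-\frac{|z|^4}{\Lambda^2},\qquad \mathcal W\simeq Fz+\mathcal W_0 ,
$$

in the regime $H\ll m$. The field oscillates as $\delta z=z_I\cos\Omega t$, with $\Omega=m_z$ and energy density $\mathcal E_z=\Omega^2z_I^2\le3H^2M_{Pl}^2$. The resonance parameter of [1,2] then satisfies

$$
q=\frac{\Omega^2z_I^2}{4F^2}\le\frac{H^2}{4m^2}\ll1 . \tag{4.1}
$$

The resonance is necessarily narrow, so the broad-resonance estimate $k_F\sim q^{1/4}m_z$ used there does not apply. We work to leading order in $q$ and $H/m$, over times short compared with $1/H$, and set $a=1$.

The mass is $m(t)=m+2m_1\cos\Omega t$, with $m_1=Fz_I/2M_{Pl}^2$, and $S=\rho_1+c\rho_2$ with $c=2\dot m/3m^2$. For the L modes, substitute $u=\rho_1e^{ic\rho_3/2}w$. This turns (2.10) into (2.7) with mass

$$
m_L=m(t)+\frac{\dot c}2=m+2\kappa m_1\cos\Omega t,\qquad \kappa=1-\frac{\Omega^2}{3m^2}.
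$$

Consider the harmonic $e^{-i\Omega t}$, which is resonant when $\omega_2+\Omega=\omega_1+k$. First-order perturbation theory gives

$$
\delta w_2=\kappa_2m_1e^{-i\Omega t}\,\frac{2m+\Omega\rho_3}{D_2}\,w_2,\qquad 
\delta w_1^\dagger=\kappa_1m_1e^{-i\Omega t}\,w_1^\dagger\,\frac{2m-\Omega\rho_3}{D_1}.
$$

Here $D_1=\Omega(\Omega-2\omega_1)$ and $D_2=\Omega(\Omega+2\omega_2)$, while $\kappa_j$ equals $1$ for T and $\kappa$ for L. Define

$$
B=2mb_1-i\Omega b_2,\qquad R=\frac1{D_1}+\frac1{D_2}=\frac{2k}{\Omega\,[k^2-(\omega_1+\omega_2)^2]} .
$$

The non-oscillating part of $W_X$ is $m_1\mathcal M_X$, where, for any ratio $m/\Omega$,

$$
\begin{aligned}
\mathcal M_{TT}&=p_\perp d\,B\,R\,\frac{\Sigma^2}{4P_1P_2},\\
\mathcal M_{LL}&=p_\perp d\,B\Big\{\kappa R+\frac{3\kappa R\,[(P_1-P_2)^2-k^2]-2k\Omega/m^2}{4P_1P_2}\Big\},\\
\mathcal M_{LT}&=\frac{i\sqrt3\,k\,d}{P_1}\cos^2\frac{\vartheta_2}2\,\Big[mB\Big(\frac\kappa{D_1}+\frac1{D_2}\Big)+\frac{B+mb_1}{3m}\Big].
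\end{aligned}\tag{4.2}
$$

For $\mathcal M_{TL}$, exchange $D_1$ and $D_2$ and change the prefactor as in (3.3). In the LL channel we used the following consequence of the mode equation:

$$
\big[\partial_t^2+(P_1-P_2)^2\big]\,w_1^\dagger\rho_1w_2=-2\,\partial_t\big(m_L\,w_1^\dagger\rho_2w_2\big).
$$

These amplitudes provide a second check of (3.3). The pole of $\mathcal M_{LT}$ at $P_1=0$ must cancel, since the amplitude for a massive particle at rest is finite. At $P_1=0$ and $\omega_1=m$, one has $B=(2m-\Omega)b_1$, $D_1=\Omega(\Omega-2m)$ and $D_2=mD_1/(\Omega-m)$. The bracket indeed vanishes.

Now take $m\ll\Omega$, as in [1,2]. The LL, mixed and TT amplitudes are of order $m^{-2}$, $m^{-1}$ and $m^0$. The collinear end points do not alter this ordering, since there $R=O(\mu_\perp^{-2})$ while $dB=O(\mu_\perp)$.

In this limit $B$ vanishes unless $P_1/\omega_1=-P_2/\omega_2$, in which case $|B|=\Omega$ and $(P_1-P_2)^2=(\omega_1+\omega_2)^2$. The second term in the braces then cancels. Using (3.2), (3.6) and $\kappa^2m_1^2=q\Omega^2$, we obtain

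$$
\sum_{\text{signs}}|m_1\mathcal M_{LL}|^2=q\Omega^2\,\frac{|(\Omega-k)^4-k^4|}{8k^2p_1p_2}. \tag{4.3}
$$

Gravitinos are created at $p\simeq\Omega/2$ and then redshift, so their occupation number $n(p)$ vanishes for $p>\Omega/2$. The solution $u_1$ has positive and negative frequency parts of weights $1-n(p_1)$ and $n(p_1)$. For $v_2$ the weights are $n(p_2)$ and $1-n(p_2)$. The resonance condition and the triangle inequalities leave two processes.

- For $\omega_1>0>\omega_2$, the process is the decay $z\to\psi\psi h$. It requires $k<\Omega/2$ and $\Omega/2-k<p_1<\Omega/2$.
- The two cases with $\omega_1\omega_2>0$ contribute equally and describe $z\psi\to\psi h$. They require $k>\Omega/2$ and an initial momentum $p>k-\Omega/2$. The final momentum exceeds $\Omega/2$ and is never blocked.

The harmonic $e^{+i\Omega t}$ would need two occupied states with $p_1+p_2=\Omega+k$, so it does not contribute.

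Insert (4.3) in (3.4), apply the golden rule, and use $d^3p_1=2\pi p_1p_2\,dp_1dp_2/k$. The power emitted per unit volume, for $k\gg H$, is

$$
\frac{d\mathcal P}{d\log k}=\frac{Gq\Omega^2}{8\pi^2}\,\big|(\Omega-k)^4-k^4\big|\times
\begin{cases}
\displaystyle\int_{\Omega/2-k}^{\Omega/2}dp\,[1-n(p)][1-n(\Omega-k-p)], & k<\Omega/2,\\[3mm]
\displaystyle2\int_{k-\Omega/2}^{\Omega/2}dp\;n(p), & \Omega/2<k<\Omega,
\end{cases}\tag{4.4}
$$

and it vanishes for $k>\Omega$. Let $x=k/m_z$, and let $\Gamma=m_z^5/32\pi F^2$ be the width of $z\to\psi\psi$. For a uniformly occupied Fermi sphere,

$$
\frac{d\mathcal P}{d\log k}=\frac{Gm_z^2}{\pi}\,\Gamma\mathcal E_z\,(1-2x+2x^2)\times
\begin{cases}(1-n)^2\,x(1-2x), & x<\frac12,\\[1mm] 2n\,(1-x)(2x-1), & \frac12<x<1 .\end{cases}\tag{4.5}
$$

For $n=0$ this is the known bremsstrahlung shape for decay into massless spin-1/2 fermions [14]. Its soft limit, an energy $Gm_z^2/\pi$ per decay and per unit $k$, agrees with Weinberg's theorem [15] and checks our normalization. The upper band is the degenerate-gas counterpart of the scattering on decay products studied in [16]. A full Fermi sphere extinguishes the lower band, and no $k^5$ regime appears.

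Integrating (4.4) with $0\le n(p)\le1$ gives, at this order,

$$
\mathcal P\le\Big(\frac3{16}+\frac{35}{24}-2\log2\Big)\frac{Gm_z^2}\pi\,\Gamma\mathcal E_z<3.3\times10^{-3}\,\frac{m_z^2}{M_{Pl}^2}\,\Gamma\mathcal E_z . \tag{4.6}
$$

For the value $m_z=10^{10}$ GeV used in [1], less than $6\times10^{-20}$ of the condensate's energy is radiated in a time $1/\Gamma$.

## 5 Conclusion

Equations (3.3) and (3.4) give the gravitational wave spectrum from gravitino production for all helicities and momenta, with no assumption on $H/m_{3/2}$. They require only the solutions of two known $2\times2$ mode equations. They hold at first order in $G$, on a classical homogeneous background, and neglect rescattering. The uniform bound was proved for bursts with nonvanishing sound speed, with the expansion neglected before and after the burst.

The outcome is less favourable for detection than the estimate of [1,2], because a light gravitino radiates as its goldstino does. The features specific to spin 3/2 are the factor $\Sigma^2/4P_1P_2$ in the transverse channel, the mixed channels, and the $N$ term in the longitudinal channel. Their contributions vanish with $H^2+m_{3/2}^2$. A spin-3/2 signature should therefore be sought where this scale is comparable to the squared momenta of the produced particles, a regime that (3.4) covers.
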